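# Modulation instability of spin-orbit-Rabi coupled cubic-quintic condensates in a waveguide: exact threshold and confinement-induced rotons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modulation instability (MI) of a spin-orbit (SO) and Rabi coupled Bose-Einstein condensate with two- and three-body interactions is studied in the three-dimensional Gross-Pitaevskii equation, with no reduction to one dimension. For repulsive interactions on the lower Rabi branch, we prove a necessary and sufficient stability condition for any transverse trap and density. The one-dimensional model with averaged coefficients overestimates the stable domain unless the interaction is spin independent. In a wide harmonic cigar, the instability starts at a finite wave number, while long waves are still stable. The critical mode lies on the axis, at the surface, or on a ring, and the ring requires three-body interactions. We obtain the threshold and the critical wave number in each case, with sharp exponents and constants.

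## 1. Introduction

Modulation instability turns a uniform nonlinear wave into a pattern by amplifying weak sidebands. In cigar-shaped Bose-Einstein condensates it produces soliton trains [1], and in mixtures it produces spin domains [2]. Raman-induced SO coupling [3] adds another route to instability, because it can make the effective mass negative [4].

The MI of a flat SO and Rabi coupled mixture was analyzed by Bhat et al. [5], and its nonlinear stage by Mithun and Kasamatsu [6]. Sasireka, Sabari, Uthayakumar and Tomio [7] added three-body interactions. They derived the one-dimensional (1D) dispersion relation, in which the cubic and quintic terms enter only through two combinations $\alpha$ and $\beta$, and plotted the unstable domains. They proposed other trap aspect ratios as an open direction. Later work has classified the MI bands of the cubic-quintic model [8] and studied higher-order MI [9], again with the transverse motion frozen.

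In the homogeneous gas, the zero-momentum state loses stability at long wavelengths. The threshold was found by Li, Pitaevskii and Stringari [10], and the sound velocity vanishes there [11]. The known SO roton of this system belongs to the polarized plane-wave phase [11,12]. Transverse structure is known to matter in other settings. It affects the instability of condensates moving in lattices [13] and creates the roton of dipolar gases [14]. In a trapped Rabi coupled gas without SO coupling, the local density approximation gives a magnetic transition that begins at the center while the integrated polarizability remains finite [15].

Here we solve the stability problem of Ref. [7] with all transverse modes retained. To our knowledge, the resulting criterion and its asymptotics are new. They recover the 1D threshold for tight confinement, but in a wide cigar they give a different threshold and a different type of instability. The quintic term can then no longer be absorbed into the cubic one.

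Section 2 defines the model. Section 3 derives the linearized problem and the inequality on which the criterion rests. Section 4 gives the results, and Sect. 5 the conclusions. The Thomas-Fermi estimates are proved in the supplementary material. All results are analytical and concern linear stability.

## 2. Model formalism

Let $\hbar=m=1$, with axial coordinate $x\in\mathbb R$ and transverse coordinate $y\in\mathbb R^2$. The trap $V(y)\ge0$ is continuous and tends to infinity with $|y|$. For $j=1,2$,

$$
\begin{aligned}
i\partial_t\psi_j={}&\Big[-\tfrac12\partial_x^2-\tfrac12\Delta_y+V+(-1)^ji\gamma\partial_x\Big]\psi_j+\nu_R\psi_{3-j}\\
&+\Big[g|\psi_j|^2+g_{12}|\psi_{3-j}|^2+\chi|\psi_j|^4+\chi_{12}\big(|\psi_{3-j}|^2+2|\psi_j|^2\big)|\psi_{3-j}|^2\Big]\psi_j .
\end{aligned}\tag{1}
$$

Here $\gamma\ge0$ is the SO strength and $\nu_R$ the Rabi coupling. The counterpart of the flat state of Ref. [7] is

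$$
\psi_1=\psi_2=\frac{f(y)}{\sqrt2}\,e^{-i(\mu+\nu_R)t},
$$

where $f>0$ is bounded and has finite energy. With $n=f^2$, it satisfies

$$
Lf=0,\qquad L=-\tfrac12\Delta_y+V+U(n)-\mu,\qquad U(n)=U_1n+U_2n^2, \tag{2}
$$

where $U_1=(g+g_{12})/2$ and $U_2=(\chi+3\chi_{12})/4$. The operator $L$ has compact resolvent. Since $f>0$, its lowest eigenvalue is zero and is simple. We call the next eigenvalue $E_\perp$.

The parameters of Ref. [7] now depend on position:

$$
\alpha=gn+(\chi+\chi_{12})n^2,\qquad \beta=g_{12}n+2\chi_{12}n^2 .
$$

We use the combinations

$$
a=\alpha+\beta=2nU'(n),\qquad b=\alpha-\beta=b_1n+b_2n^2,\qquad w=-2\nu_R, \tag{3}
$$

with $b_1=g-g_{12}$ and $b_2=\chi-\chi_{12}$. The out-of-phase state $\psi_2=-\psi_1$ is covered by taking $w=+2\nu_R$. Thus $w>0$ is the lower Rabi branch and $w<0$ the upper one.

Except in Sect. 3.1 and Sect. 4(ii), we consider the repulsive lower branch,

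$$
w>0,\qquad U_1>0,\qquad U_2\ge0,\qquad g_{12}\ge0,\qquad\chi_{12}\ge0 . \tag{4}
$$

Then $a>0$ and $\beta\ge0$. The spin interaction $b$ may have either sign, so both miscible and immiscible mixtures are included.

Below, $\langle\cdot,\cdot\rangle$ is the transverse $L^2$ product, $\lambda_1(H)$ is the lowest eigenvalue of $H$, and $\hat f=f/\|f\|$. Infima run over real functions in the form domain of $L$.

## 3. Linear stability analysis

### 3.1. Dispersion and gain relations

Replace $f/\sqrt2$ by $f/\sqrt2+\phi_j$ and set $\phi_\pm=(\phi_1\pm\phi_2)/\sqrt2$. To first order,

$$
\begin{aligned}
i\partial_t\phi_+&=(L-\tfrac12\partial_x^2)\phi_+-i\gamma\partial_x\phi_-+a\,\mathrm{Re}\,\phi_+,\\
i\partial_t\phi_-&=(L-\tfrac12\partial_x^2+w)\phi_--i\gamma\partial_x\phi_++b\,\mathrm{Re}\,\phi_- .
\end{aligned}
$$

Every perturbation with wave number $k>0$ is a sum of translates of

$$
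\phi_+=(X_1+iY_1)\cos kx,\qquad \phi_-=(Y_2-iX_2)\sin kx,
$$

with real $X_j(y,t)$ and $Y_j(y,t)$. For $k=0$, both trigonometric factors are replaced by one. Writing $s=k^2/2$ and $B=L+w+b$, we obtain $\dot X=PY$ and $\dot Y=-QX$, where

$$
P(k)=\begin{pmatrix}L+s&-\gamma k\\-\gamma k&B+s\end{pmatrix},\qquad
Q(k)=\begin{pmatrix}L+s+a&-\gamma k\\-\gamma k&L+s+w\end{pmatrix}. \tag{5}
$$

If $L$ is deleted and $a,b$ are constant, $\det(PQ-\Omega^2)=0$ is the dispersion relation of Ref. [7].

A mode proportional to $e^{\kappa t}$, with $\kappa=-i\Omega$, obeys $\kappa X=PY$ and $\kappa Y=-QX$. The gain $\xi(k)$ is the largest value of $\mathrm{Re}\,\kappa$. The state is called *stable* if $\xi(k)=0$ for every $k$. We need two standard facts [16], whose proofs are short.

**(A)** *If $P(k)\ge0$ and $Q(k)\ge0$, then $\xi(k)=0$.*

The mode equations give $\kappa^2|\langle X,Y\rangle|^2=-\langle Y,PY\rangle\langle X,QX\rangle\le0$. If $\langle X,Y\rangle\neq0$, then $\kappa$ is imaginary. Otherwise both forms vanish, so $PY=QX=0$ and $\kappa=0$.

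**(B)** *If $Q(k)>0$ and $P(k)$ has a negative eigenvalue, there is a purely growing mode, and*

$$
\xi(k)^2=\sup_{Y\ne0}\frac{-\langle Y,PY\rangle}{\langle Y,Q^{-1}Y\rangle}>0. \tag{6}
$$

*The same holds with $P$ and $Q$ exchanged.*

Every mode satisfies $PY=-\kappa^2Q^{-1}Y$, so $\kappa^2$ is real and at most the supremum. Normalize $\langle Y,Q^{-1}Y\rangle=1$. Then $\|Y\|^2\le\langle Y,QY\rangle^{1/2}$, and hence

$$
\langle Y,PY\rangle\ge\langle Y,QY\rangle-\|P-Q\|\,\langle Y,QY\rangle^{1/2}.
$$

Maximizing sequences are therefore bounded in the form domain, which is compactly embedded in $L^2$. A maximizer $Y$ exists, and with $X=-\xi Q^{-1}Y$ it gives a mode with $\kappa=\xi$. The map $(X,Y)\mapsto(Y,-X)$ exchanges $P$ and $Q$.

### 3.2. On the role of the inter-species repulsion

Facts (A) and (B) do not decide the case in which $P$ and $Q$ lose positivity together. This case does occur. For $w=0$ and $\beta\equiv0$, the components are independent repulsive condensates, and they are stable even when $P$ and $Q$ are indefinite.

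Under (4), it is excluded by the following inequality for $\lambda_P(k)=\lambda_1(P(k))$ and $\lambda_Q(k)=\lambda_1(Q(k))$:

$$
\lambda_P(k)<\lambda_Q(k)\qquad\text{for all }k\ge0,\ \gamma\ge0. \tag{7}
$$

This is not an operator inequality, since $Q-P=\mathrm{diag}(a,-b)$ is indefinite in a miscible mixture.

*Proof.* If $\gamma k=0$, then $\lambda_P\le s<s+\min\{w,\lambda_1(L+a)\}=\lambda_Q$.

If $\gamma k>0$, the off-diagonal entries in (5) are negative. By the Perron-Frobenius theorem [17], the ground states of $P$ and $Q$ are simple and strictly positive. Let $(u,v)$ be the normalized ground state of $Q$, and put

$$
Z=(Z_1,Z_2)=\big(\max\{u,v\},\ \min\{u,v\}\big).
$$

This pointwise reordering preserves $u^2+v^2$ and $uv$. It also preserves $|\nabla u|^2+|\nabla v|^2$ almost everywhere [18]. Since $a-b=2\beta$,

$$
\lambda_Q-\langle Z,PZ\rangle=\int\Big[a\,(u^2-Z_2^2)+w\,(v^2-Z_2^2)+2\beta Z_2^2\Big]dy\ge0 .
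$$

Thus $\lambda_P\le\lambda_Q$. Equality would force $u=v$ and $\beta\equiv0$, and $(u,u)$ would be a ground state of $P$. Subtracting the two rows of its eigenvalue equation gives $(w+b)u=0$. This is impossible, because then $w+b=w+a>0$. ∎

## 4. Results on the MI with transverse confinement

### (i) Exact threshold for any trap and density

*Under (4), the state is stable if and only if*

$$
2\gamma^2\le\Gamma_c,\qquad
\Gamma_c=\inf_{\langle u,v\rangle\ne0}\frac{\big(\|u\|^2+\|v\|^2\big)\big(\langle u,Lu\rangle+\langle v,Bv\rangle\big)}{\langle u,v\rangle^2}. \tag{8}
$$

*Proof.* The quadratic form of $P(k)$ at $(u,v)$ is

$$
\tfrac12k^2\big(\|u\|^2+\|v\|^2\big)-2\gamma k\langle u,v\rangle+\langle u,Lu\rangle+\langle v,Bv\rangle .
$$

Minimizing over $k$ shows that (8) is equivalent to $P(k)\ge0$ for all $k$. Pairs with $\langle u,v\rangle=0$ are covered by continuity. If (8) holds, then (7) and (A) give stability.

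Otherwise let $k_*=\sup\{k:\lambda_P(k)<0\}$. This is finite, because $\lambda_P\to\infty$ as $k\to\infty$. By continuity $\lambda_P(k_*)=0$, so $\lambda_Q(k_*)>0$ by (7). Hence there are wave numbers just below $k_*$ with $\lambda_P<0<\lambda_Q$, and (B) gives a growing mode. ∎

If $\lambda_1(B)<0$, then $\Gamma_c=-\infty$ and the state is unstable even without SO coupling. If $\lambda_1(B)=0$, then $\Gamma_c=0$.

### (ii) Attractive interactions and the upper Rabi branch

For arbitrary signs of the couplings, a slightly weaker statement holds.

*Suppose that $\min\{0,\lambda_1(B)\}\ne\min\{w,\lambda_1(L+a)\}$. Then, for all $\gamma>0$ outside an at most countable set, the state is stable if and only if $P(k)\ge0$ and $Q(k)\ge0$ for all $k$.*

*Proof.* Sufficiency is (A). Suppose that positivity fails, and let $k_*>0$ be the supremum of the wave numbers at which $\min\{\lambda_P,\lambda_Q\}<0$. As in (i), the state is unstable unless $\lambda_P(k_*)=\lambda_Q(k_*)=0$.

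Write $\lambda_P=s+e_P(\tau)$ and $\lambda_Q=s+e_Q(\tau)$ with $\tau=\gamma k$. The functions $e_P$ and $e_Q$ have no other dependence on $\gamma$. They are simple isolated eigenvalues for $\tau>0$, so they are real analytic there [17]. They are continuous at $\tau=0$, where they differ by hypothesis. Hence they coincide at only countably many $\tau$. Each such $\tau$ determines at most one $\gamma$, through $e_P(\tau)=-\tau^2/(2\gamma^2)$. ∎

For example, the in-phase state with $\nu_R>0$, used for the diagrams of Ref. [7], has $w<0$, so $Q(0)$ is not positive. If $a>0$ and $\lambda_1(L+b)\neq0$, this state is unstable in the waveguide for all but countably many $\gamma$.

### (iii) Comparison with the 1D model and position of the unstable band

We return to (4) and assume $\lambda_1(B)>0$. Taking either Schur complement in (5) shows that, for $k>0$, $P(k)\ge0$ exactly when $2\gamma^2\le\Gamma(s)$, where

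$$
\Gamma(s)=\inf_v\frac{\langle v,(B+s)v\rangle}{s\langle v,(L+s)^{-1}v\rangle}
=\inf_u\frac{\langle u,(L+s)u\rangle}{s\langle u,(B+s)^{-1}u\rangle}. \tag{9}
$$

As $s\to0$, the operator $s(L+s)^{-1}$ converges in norm to the projector $\Pi$ on $\hat f$. So $\Gamma$ extends continuously to the long-wave threshold

$$
\Gamma(0)=\langle\hat f,B^{-1}\hat f\rangle^{-1}.
$$

Also $s(L+s)^{-1}\le1$ gives $\Gamma(s)\ge s+\lambda_1(B)$. Therefore $\Gamma_c=\min_{s\ge0}\Gamma(s)$.

By (7) and (A), a wave number $k>0$ can be unstable only if $\Gamma(k^2/2)<2\gamma^2$. At threshold, (7) gives $Q(k)>0$ for all $k$, and this persists for slightly larger $\gamma$. In that range, (B) shows that the unstable band is exactly $\{k>0:\Gamma(k^2/2)<2\gamma^2\}$.

Projecting (5) on $\hat f$ gives the model of Ref. [7] with averaged coefficients. Its threshold is $w+\bar b$, where $\bar b=\langle\hat f,b\hat f\rangle$. This is the homogeneous threshold of Ref. [10]. The Cauchy-Schwarz inequality gives

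$$
w+\lambda_1(L+b)\ \le\ \Gamma_c\ \le\ \Gamma(0)\ \le\ w+\bar b . \tag{10}
$$

The last inequality is an equality only if $\hat f$ is an eigenfunction of $B$. This requires $b$ to be constant, that is, $b_1=b_2=0$. *The averaged 1D model therefore strictly overestimates the stable domain whenever the interaction depends on spin.*

The error is small for tight confinement. If $E_\perp>\bar b-\inf b$, Temple's inequality [17] applied to $L+b$ gives

$$
0\le w+\bar b-\Gamma_c\le\frac{\langle\hat f,(b-\bar b)^2\hat f\rangle}{E_\perp+\inf b-\bar b}. \tag{11}
$$

Two further criteria locate the onset.

- *If $\Gamma(0)\le E_\perp$, then $\Gamma_c=\Gamma(0)$, so the onset is at long wavelengths.* Indeed, $s(L+s)^{-1}\le\Pi+s/E_\perp$ and $B\ge\Gamma(0)\Pi$. Hence $B+s\ge\Gamma(0)\,s(L+s)^{-1}$ for all $s$.

- *Let $v_0=B^{-1}\hat f$ and $v_\perp=(1-\Pi)v_0$. If $\langle v_\perp,L^{-1}v_\perp\rangle>\langle\hat f,v_0\rangle\|v_0\|^2$, then $\Gamma_c<\Gamma(0)$, so the onset is at finite $k$.* Indeed, the trial function $v_0$ in (9) gives
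$$
\Gamma(s)\le\frac{\langle\hat f,v_0\rangle+s\|v_0\|^2}{\langle\hat f,v_0\rangle^2+s\langle v_\perp,L^{-1}v_\perp\rangle+O(s^2)},
$$
which is below $\Gamma(0)$ for small $s>0$.

When $\Gamma_c<\Gamma(0)$, an excitation frequency reaches zero at a finite wave number while long waves remain stable. This is a roton instability caused by the confinement.

### (iv) Wide harmonic cigar

Take $V=\omega^2|y|^2/2$ and let $\omega\to0$, with $\mu>0$ and all couplings fixed. With $r=\omega|y|$, the density approaches the Thomas-Fermi profile

$$
n_{\rm TF}(r)=U^{-1}\big((\mu-r^2/2)_+\big).
$$

Its peak value is $n_0=U^{-1}(\mu)$ and its radius is $R=\sqrt{2\mu}$. Define

$$
b_*=\min_{0\le n\le n_0}b(n),\qquad W=w+b_*,
$$

and assume $W>0$. Apart from borderline parameter values, which we do not treat, the minimum of $b$ falls into one of three cases.

| Case | Condition | $b_*$ | Radius $r_*$ | Coefficient $c$ |
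|---|---|---|---|---|
| Axis | $b(n_0)<0$, $b'(n_0)<0$ | $b(n_0)$ | $0$ | $-b'(n_0)/[2U'(n_0)]$ |
| Ring | $b_1<0<b'(n_0)$ | $-b_1^2/(4b_2)$ | $\sqrt{2[\mu-U(n_*)]}$ | $b_2r_*^2/U'(n_*)^2$ |
| Surface | $b_1>0$, $b(n_0)>0$ | $0$ | $R$ | $b_1R/U_1$ |

In the ring case, $n_*=-b_1/(2b_2)$.

*In all three cases, the long-wave threshold has the limit*

$$
\Gamma(0)\to\Gamma_\infty=\frac{\int n_{\rm TF}\,r\,dr}{\int n_{\rm TF}\,[w+b(n_{\rm TF})]^{-1}\,r\,dr}\ >\ W, \tag{12}
$$

*whereas the true threshold tends to $W$. Let $k_c$ be any wave number with $\Gamma(k_c^2/2)=\Gamma_c$. Then*

$$
\begin{aligned}
\text{axis:}\qquad&\frac{k_c^2}{2}\sim\Big(\frac{Wc\,\omega^2}{2}\Big)^{1/3},&\Gamma_c-W&\sim\tfrac32k_c^2,\\
\text{ring:}\qquad&\frac{k_c^2}{2}\sim\Big(\frac{Wc\,\omega^2}{8}\Big)^{1/3},&\Gamma_c-W&\sim\tfrac32k_c^2,\\
\text{surface:}\qquad&\frac{k_c^2}{2}\sim\Big(\frac{e_0}{3}\Big)^{3/4}\Big(\frac{Wc^2\omega^2}{2}\Big)^{1/4},&\Gamma_c-W&\sim2k_c^2 .
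\end{aligned}\tag{13}
$$

*Here $\sim$ means that the ratio tends to one, and $e_0$ is the lowest eigenvalue of $-\Delta+|z|$ on $\mathbb R^2$. The critical mode is axisymmetric and concentrates at $r=r_*$. Its width in $r$ is of order $\omega^{1/3}$ in the first two cases and $\omega^{1/2}$ in the third.*

The proof is in the supplementary material. A Gaussian trial function gives $e_0\le3(\pi/16)^{1/3}<1.75$.

The limit $W$ is the smallest local value of the homogeneous threshold, in the spirit of Ref. [15]. Long waves move the whole cross section together, so they see only the harmonic mean (12). A mode with finite $k$ can instead localize where $w+b$ is smallest, at the cost of a transverse phase gradient. This cost decreases with $k$, and its balance against the axial kinetic energy selects $k_c$.

Consequently, for any fixed $\gamma$ with $W<2\gamma^2<\Gamma_\infty$, a sufficiently wide cigar is unstable. Its long waves are stable, and the averaged 1D model predicts no MI at any wave number.

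### (v) Size of the gain and role of the quintic term

In the axis and ring cases, the missed instability has a gain of order one. Let $\xi_{\rm flat}(k;n)$ be the gain of the flat state of density $n$, as given in Ref. [7].

*If $W<2\gamma^2\le w$, then for every $k>0$*

$$
\liminf_{\omega\to0}\xi(k)\ \ge\ \max_{0\le n\le n_0}\xi_{\rm flat}(k;n), \tag{14}
$$

*and the right side is positive when $k^2/2<2\gamma^2-W$.*

*Proof.* Let $P_{\rm loc}(y)$ and $Q_{\rm loc}(y)$ be the matrices (5) with $L$ deleted. Since $\det Q_{\rm loc}\ge s^2$, we have $Q\ge Q_{\rm loc}>0$, and so $Q^{-1}\le Q_{\rm loc}^{-1}$.

In (6), take $Y=f\theta Y_0$. Here $Y_0$ is a constant vector, and $\theta(r)$ is a fixed bump near a radius where $n_{\rm TF}=n>0$. By (S1) and (S2) below, $\langle Y,LY\rangle=O(\omega^2)\|Y\|^2$. Let $\omega\to0$, shrink the bump, and optimize over $Y_0$ and $n$. This gives (14). Positivity follows from (B) and $\det P_{\rm loc}=s(s+w+b-2\gamma^2)$. ∎

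For purely cubic interactions, put $b_0=b_1n_0$. In the wide limit the three thresholds are

$$
\Gamma_c\to w+\min\{0,b_0\},\qquad
\Gamma(0)\to\frac{b_0/2}{1-(w/b_0)\ln(1+b_0/w)},\qquad
w+\bar b\to w+\tfrac23b_0 . \tag{15}
$$

For $b_0=w$, these values are $w$, about $1.63\,w$, and $5w/3$. The 1D model predicts that miscibility enlarges the stable domain. In a wide cigar this enlargement disappears, because the dilute surface becomes unstable first.

The quintic term has two effects that do not appear in the 1D model.

1. The ring case requires $b_1<0<b_2$, so it cannot occur with cubic interactions alone. Its limiting threshold is
$$
2\gamma^2=w-\frac{(g-g_{12})^2}{4(\chi-\chi_{12})},
$$
which is independent of the peak density once $n_0>n_*$.

2. The 1D dispersion relation no longer determines stability. Fix $U$ with $U_2>0$, which also fixes $f$ and $a$. Choose a small nonzero pair $(b_1,b_2)$ with $\bar b=0$. This mixture has the same averaged $\alpha$ and $\beta$ as the mixture with $b\equiv0$. By (10), the latter has $\Gamma_c=w$, whereas the former has $\Gamma_c<w$.

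## 5. Conclusions

We have determined the MI threshold of the zero-momentum state of an SO and Rabi coupled cubic-quintic condensate in a waveguide of arbitrary width. On the repulsive lower branch, Eq. (8) is necessary and sufficient, with no exceptional parameters. For other signs, and under the hypothesis of Sect. 4(ii), stability is equivalent to energetic stability apart from countably many SO strengths.

The 1D threshold underlying Ref. [7] is the tight-confinement limit of this criterion, with the error bound (11). In a wide cigar, it is preempted by a roton on the axis, on a ring, or at the surface. The effect requires an appreciable spin dependence of the interactions, and it is absent when $b\equiv0$.

We have assumed equal intra-species couplings, zero detuning and no axial trap. The nonlinear patterns that grow from these rotons, and the size of the gain in the surface case, remain open.

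## Supplementary material: Thomas-Fermi estimates

Rescale $y\to y/\omega$, so that $r=|y|$ and

$$
L=-\tfrac{\omega^2}{2}\Delta-\rho+U(n),\qquad \rho=\mu-r^2/2 .
$$

For $\omega<\mu$, the profile $f$ is the unique positive minimizer of the grand-canonical energy, which is strictly convex in $n$. By symmetric rearrangement [18], $f$ is radial and nonincreasing. Evaluating (2) at the maximum of $f$ gives $n\le n_0$. Since $Lf=0$,

$$
\langle f\varphi,Lf\varphi\rangle=\frac{\omega^2}{2}\int n\,|\nabla\varphi|^2dy. \tag{S1}
$$

Constants $C$ below are independent of $\omega$.

### S.1. The density profile

Let $F=\sqrt{n_{\rm TF}}$. We show that

$$
\|f-F\|_\infty\le C\omega^{1/3},\qquad |f-F|\le C\omega^2\ \text{ on compact subsets of }\{r<R\}. \tag{S2}
$$

Estimates of this kind are known for the cubic equation [19]. We include a proof for the cubic-quintic one.

Because $U$ is increasing, a positive subsolution of (2) on a disc cannot exceed a positive supersolution that dominates it on the boundary. To see this, compare the two equations at a maximum of their ratio. We use a disc of radius $\delta=\omega^{2/3}$ centered at any point $y_0$.

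For the upper bound, let $t$ be the maximum of $F$ on the disc, and set

$$
h=\frac{2\,\omega\delta}{\sqrt{U_1}\,(\delta^2-|y-y_0|^2)} .
$$

Direct differentiation gives $\frac{\omega^2}{2}\Delta h\le U_1h^3$. Also $U((t+h)^2)-\rho\ge U_1h^2$. So $t+h$ is a supersolution that diverges on the boundary. Since $F$ is Hölder continuous with exponent $1/2$, we get $f(y_0)\le F(y_0)+C\omega^{1/3}$.

For the lower bound, let $J$ be the first Dirichlet eigenfunction of the disc, with $J(y_0)=1$ and eigenvalue $j^2/\delta^2$. Then $tJ$ is a subsolution if

$$
U(t^2)=\min\rho-\frac{j^2\omega^2}{2\delta^2}>0,
$$

where the minimum is over the disc. Hence $n(y_0)\ge n_{\rm TF}(y_0)-C\omega^{2/3}$, a bound that is trivial when no such $t$ exists. This proves the first estimate.

On a fixed disc inside $\{r<R\}$, the difference $h=f-F$ satisfies

$$
\tfrac{\omega^2}{2}\Delta h-Mh=-\tfrac{\omega^2}{2}\Delta F,\qquad M\ge U_1f(f+F)\ge M_0>0 .
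$$

The barriers $\pm(C_1\omega^2+C_2|y-y_0|^2)$, with $C_2$ and then $C_1$ chosen large, give the second estimate.

### S.2. The long-wave threshold

The identity $\langle f,Lf\rangle=0$ gives $\int r^2n\le2\mu\int n$. Together with (S2), this implies $n\to n_{\rm TF}$ in $L^1$.

Let a bar denote the average with weight $n$, and put $\theta=1/[w+b(n_{\rm TF})]$, which is Lipschitz. We use $B\ge w+b\ge W$ for an upper bound and the trial function $\hat f\theta$ for a lower bound:

$$
2\bar\theta-\overline{(w+b)\theta^2}-\frac{\omega^2}{2}\overline{|\nabla\theta|^2}\ \le\ \langle\hat f,B^{-1}\hat f\rangle\ \le\ \overline{(w+b)^{-1}} .
$$

Both sides tend to $1/\Gamma_\infty$. Since $b$ is not constant, $\Gamma_\infty>W$. This proves (12).

### S.3. The roton threshold

**Two scalar bounds.** Put $D=b-b_*\ge0$ and $\tilde D=WD/(W+D)$. For normalized $u$, write $\langle H\rangle=\langle u,Hu\rangle$.

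For any such $u$, the second form of (9) and $\langle(B+s)^{-1}\rangle\ge\langle B+s\rangle^{-1}$ give

$$
\Gamma(s)\le\Big(1+\frac{\langle L\rangle}{s}\Big)\big(W+s+\langle D\rangle+\langle L\rangle\big). \tag{S3}
$$

Now let $u$ be the minimizer in (9). It is the first component of the simple ground state of $P$ at $2\gamma^2=\Gamma(s)$, so it is radial. From $(B+s)^{-1}\le(W+s+D)^{-1}$ we get

$$
\Gamma(s)\ge\frac{(W+s)\,(1+\langle L\rangle/s)}{1-\langle D/(W+s+D)\rangle}
\ \ge\ W+s+\frac Ws\langle L\rangle+\langle\tilde D\rangle . \tag{S4}
$$

**Scaling.** Let $p=2$ for the axis and ring, and $p=1$ for the surface. Set $\ell=\omega^{1/(p+1)}$ and $s=\sigma\ell^p$. Define the local coordinate $z$, its limiting range $I$ and the weight $m$ as follows.

| Case | $z$ | $I$ | $m(z)$ |
|---|---|---|---|
| Axis | $r/\ell$ | $(0,\infty)$ | $z$ |
| Ring | $(r-r_*)/\ell$ | $\mathbb R$ | $1$ |
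| Surface | $(R-r)/\ell$ | $(0,\infty)$ | $z$ |

By (S2), a constant multiple $m_\omega(z)$ of $r\,n(r)$ converges to $m$ locally uniformly on $I$. Likewise, $D/\ell^p$ and $\tilde D/\ell^p$ converge to $c|z|^p$, with $c$ as in Sect. 4(iv). At the surface this uses $n=n_{\rm TF}+O(\omega^{7/12})$ for bounded $z$, an error that is $o(\ell)$.

Write a normalized radial $u$ as a multiple of $f\varphi(z)$, with $\int m_\omega\varphi^2dz=1$. Then (S1) becomes

$$
\langle L\rangle=\tfrac12\ell^{2p}\,T,\qquad T=\int m_\omega\varphi'^2dz .
$$

Let $q=p/(p+2)$. Rescaling $z$ gives

$$
\min_{\int_Im\Phi^2=1}\Big\{\sigma+\int_Im\Big(\frac{W}{2\sigma}\Phi'^2+c|z|^p\Phi^2\Big)dz\Big\}
=\sigma+e\Big(\frac W{2\sigma}\Big)^qc^{1-q}=:G(\sigma). \tag{S5}
$$

Here $e=2$ for the axis and $e=1$ for the ring, these being the oscillator ground energies in two and one dimensions. For the surface, $e=e_0$.

The function $G$ has a unique minimizer,

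$$
\sigma_c=\big[qe\,(W/2)^qc^{1-q}\big]^{1/(1+q)},\qquad G(\sigma_c)=(1+1/q)\,\sigma_c. \tag{S6}
$$

**Upper bound.** The space $C_c^\infty(I)$ is dense in the form domain of (S5), because a point has zero capacity in the plane. Inserting such functions in (S3) with $\sigma=\sigma_c$ gives

$$
\limsup_{\omega\to0}\frac{\Gamma_c-W}{\ell^p}\le G(\sigma_c). \tag{S7}
$$

**Lower bound.** Let $s=\sigma_\omega\ell^p$ minimize $\Gamma$. By (12) and (S7), $s>0$ for small $\omega$. For the corresponding $u$, (S4) and (S7) give

$$
\sigma_\omega\le C,\qquad T\le C\sigma_\omega,\qquad\langle\tilde D\rangle\le C\ell^p .
$$

We must show that the probability measures $m_\omega\varphi^2dz$ lose no mass in the limit.

1. *Large $|z|$.* As a function of $n\in[0,n_0]$, $\tilde D$ is comparable to $n_0-n$, $(n-n_*)^2$ or $n$ in the three cases. Since $n$ is monotone in $r$, it follows that $\tilde D\ge c'\zeta^p\ell^p$ on $\{z\in I:|z|\ge\zeta\}$ for small $\omega$, with $c'>0$ independent of $\zeta$. The mass in this region is at most $C\zeta^{-p}$.

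2. *Outside the cloud, in the surface case.* Fix $0<\eta<1$. Let $\vartheta$ be a cutoff equal to one for $z\le-2\eta$ and to zero for $z\ge-\eta$. On its support, $-\rho\ge R\eta\ell$. By (S1),
$$
R\eta\ell\,\|\vartheta u\|^2\le\langle\vartheta u,L\vartheta u\rangle\le2\langle L\rangle+\frac{C\omega^2}{\eta^2\ell^2}\le\frac{C\ell^2}{\eta^2}.
$$
So the mass in $z\le-2\eta$ tends to zero.

3. *The edge layer, in the surface case.* Monotonicity of $n$ gives $m_\omega(z)\le2m_\omega(z')$ for $-2\le z\le z'\le2$. For $-2\le z\le1\le z_1\le2$, the Cauchy-Schwarz inequality then gives
$$
m_\omega(z)\varphi(z)^2\le4m_\omega(z_1)\varphi(z_1)^2+16T .
$$
Integrating over $z_1$ bounds the left side by $4+16T$. Hence the mass in $-2\eta\le z\le\eta$ is at most $C\eta$.

On compact subsets of $I$, the bound on $T$ gives $L^2$ compactness of $\varphi$. In the axis case, the planar Rellich theorem also covers a neighborhood of $z=0$.

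Along a subsequence, therefore, $\sigma_\omega\to\sigma\ge0$ and $\varphi\to\Phi$, with

$$
\int_Im\Phi^2=1,\qquad\int_Im\Phi'^2\le\liminf T .
$$

The weight $m$ has infinite integral, so $\Phi$ is not constant. The bound $T\le C\sigma_\omega$ then forces $\sigma>0$. Lower semicontinuity in (S4) gives, along this subsequence,

$$
\liminf\frac{\Gamma_c-W}{\ell^p}\ge G(\sigma).
$$

Comparison with (S7) forces $\sigma=\sigma_c$, and $\Phi$ must be the ground state in (S5). Every subsequence has a further subsequence with these limits. Hence

$$
\frac{k_c^2}{2}\sim\sigma_c\ell^p,\qquad\Gamma_c-W\sim G(\sigma_c)\,\ell^p ,
$$

and substituting (S6) gives (13).

Steps 1–3 also show that $u$ concentrates at $r_*$ on the scale $\ell$. The other component, $v=\gamma k_c(B+s)^{-1}u$, has norm at most $\gamma k_c/W\to0$. This proves the statement about the critical mode. ∎
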